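\documentclass[11pt,twoside]{amsart}
\calclayout
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\ind}{\cC^{\mathrm{ind}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Aug}{\mathsf{Aug}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Met}{\mathsf{Met}}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\FOLie}{FOLie}
\DeclareMathOperator{\FLie}{FLie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
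\DeclareMathOperator{\tr}{tr}
\newcommand{\oT}{\operatorname{T}}
\newcommand{\oS}{\operatorname{S}}
\newcommand{\oU}{\operatorname{U}}
\newcommand{\oI}{\operatorname{I}}
\newcommand{\oM}{\operatorname{M}}
\newcommand{\X}{\mathtt X}
\newcommand{\V}{\mathtt V}
\newcommand{\ttd}{\mathtt d}
\newcommand{\ttg}{\mathtt g}
\newcommand{\ttm}{\mathtt m}
\newcommand{\ttn}{\mathtt n}
\newcommand{\ttp}{\mathtt p}
\newcommand{\ttB}{\mathtt B}
\newcommand{\ttK}{\mathtt K}
\newcommand{\ttN}{\mathtt N}
\newcommand{\tg}{\widetilde{\mathtt g}}
\newcommand{\tn}{\widetilde{\mathtt n}}
\newcommand{\hg}{\widehat{\mathtt g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
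\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\textup{(\alph*)}}

\title{Contragredient Lie algebras without faithful modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The structure theorem of Angiono, Plavnik and Sanmarco for contragredient Lie algebras in a symmetric tensor category assumes that the degree zero part has enough modules. We prove it for every category, every degree zero Lie algebra and every datum, and we show that the resulting algebras are always Lie algebras in the sense of Etingof, not merely operadic ones. The assumption we remove is not automatic: for every prime $p$ we construct a nilpotent Lie algebra in $\Ver_{p^2}$ that does not embed in its enveloping algebra. This gives a negative answer to Etingof's question whether the PBW theorem holds for Lie algebras in all symmetric tensor categories. We also show that PBW can fail for a contragredient Lie algebra over the one-dimensional torus.
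\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The PBW theorem in positive characteristic}
An \emph{operadic Lie algebra} in a symmetric tensor category $\cC$ is an object $L$ with a skew-symmetric bracket satisfying the Jacobi identity. In characteristic zero these axioms imply the PBW theorem, but in characteristic $p$ they do not. Etingof \cite{Eti} therefore reserves the name \emph{Lie algebra} for those $L$ that satisfy all the relations holding among Lie words in a tensor algebra. One has
\[
L\text{ is PBW}\ \Longrightarrow\ L\text{ embeds in }\oU(L)\ \Longrightarrow\ L\text{ is a Lie algebra}.
\]
He proved that the three conditions are equivalent in the Verlinde category $\Ver_p$, and more generally in \emph{quasi-semisimple} categories, those in which the symmetric algebra functor preserves monomorphisms \cite[\S\S6,7]{Eti}. He asked whether every Lie algebra is PBW in an arbitrary symmetric tensor category \cite[\S1]{Eti}. The main test cases are the higher Verlinde categories $\Ver_{p^n}$ of \cite{BEO,Cou}, since every symmetric tensor category of moderate growth is conjectured to fiber over their union \cite{BEO}.

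\subsection{Contragredient Lie algebras}
Angiono, Plavnik and Sanmarco \cite{APS} extended the construction of Kac--Moody algebras to $\cC$. A \emph{contragredient datum} over a Lie algebra $\X\in\cC$ consists of a module $\rho\colon\X\ot\V\to\V$ and a map of modules $\ttd\colon\V\ot\V^*\to\X$. It determines an operadic Lie algebra $\tg(\rho,\ttd)$ generated by $\V^*$, $\X$ and $\V$, and the contragredient Lie algebra $\ttg(\rho,\ttd)$ is a quotient of it. For vector spaces this goes back to the local Lie algebras of Kac \cite{Kac68}; see also \cite{Rub,Sas}.

The main theorem of \cite{APS} is the triangular decomposition of $\tg(\rho,\ttd)$. It is proved by letting this algebra act on Verma modules, and so it assumes that $\X$ has \emph{enough modules}: each simple subobject of $\X$ acts nontrivially on some module. The theorems of \cite{APS} on gradings and invariant forms inherit this assumption. The two algebras are shown there to be Lie algebras when $\cC$ is Frobenius exact of moderate growth, and are treated as operadic in general. The recent paper \cite{ACEOPS} develops reflections and root systems for them in quasi-semisimple categories. In that paper ``Lie algebra'' means PBW; we follow the terminology of \cite{Eti,APS}.

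If $\X$ embeds in $\oU(\X)$, the argument with Verma modules can be run with the ind-module $\oU(\X)$. If it does not, then no module detects the kernel, and a different method is needed.

\subsection{Statement of the results}
Write $\oI(L)=\ker(L\to\oU(L))$. Our first result combines Theorems \ref{thm:tilde} and \ref{thm:g}.

\begin{main}\label{A}
Let $\cC$ be any symmetric tensor category, $\X$ any Lie algebra in $\cC$, and $(\rho,\ttd)$ any contragredient datum over $\X$. Put $\tg=\tg(\rho,\ttd)$.
\begin{enumerate}
\item The natural map $\FLie(\V^*)\oplus\X\oplus\FLie(\V)\to\tg$ is an isomorphism of $\bZ$-graded ind-objects.
\item There is a largest graded ideal $\ttm$ meeting $\X$ trivially, and $\ttg=\tg/\ttm$ has a triangular decomposition $\ttn_-\oplus\X\oplus\ttn_+$.
\item Both $\tg$ and $\ttg$ are Lie algebras.
\item $\oI(\tg)=\oI(\ttg)=\oI(\X)$. In particular, $\tg$ and $\ttg$ embed in their enveloping algebras exactly when $\X$ does.
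\end{enumerate}
\end{main}

The lattice grading and the invariant form of \cite{APS} also exist without enough modules, and the grading does not need symmetrizability; see Theorems \ref{thm:g}(d) and \ref{thm:form}.

Our second result shows that the hypothesis we have removed is a real restriction in every positive characteristic. It also answers Etingof's question.

\begin{main}\label{B}
Let $p$ be a prime and $n\ge1$. The following are equivalent:
\begin{enumerate}
\item $n=1$;
\item every Lie algebra in $\Ver_{p^n}$ is PBW;
\item every Lie algebra in $\Ver_{p^n}$ embeds in its enveloping algebra;
\item every Lie algebra in $\Ver_{p^n}$ has enough modules.
\end{enumerate}
\end{main}

Here (a)$\Rightarrow$(b) is Etingof's theorem and (a)$\Rightarrow$(d) is an adaptation of a classical argument. The main point is the counterexample for $n=2$ in Theorem \ref{thm:counter}, which is explicit, nilpotent and metabelian. Over commutative rings that are not fields, non-embeddable Lie algebras have long been known \cite{Coh}. Those examples depend on non-flat modules, whereas every object of a tensor category is flat.

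By Theorem \ref{A}(c) and \cite[\S7]{Eti}, the algebras $\tg$ and $\ttg$ are PBW when $\cC$ is quasi-semisimple. One might hope that in general they are PBW as soon as $\X$ is. This fails already for the smallest torus, so Theorem \ref{A} cannot be strengthened in that way.

\begin{main}\label{C}
For every prime $p$ there is a reduced contragredient datum over $\X=\one$ in $\Ver_{p^2}$ for which neither $\tg$ nor $\ttg$ is PBW.
\end{main}

To prove Theorem \ref{A} we write down the bracket of $\tg$ directly, and we show that the Lie axioms for a graded algebra can be tested on one homogeneous component at a time. Both tools are in Section \ref{sec:constr}, and they are applied in Section \ref{sec:contra}. Theorems \ref{B} and \ref{C} are proved in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Conventions.}
The field $\bk$ is algebraically closed. As in \cite{APS}, a symmetric tensor category $\cC$ is a $\bk$-linear abelian rigid symmetric monoidal category with $\End(\one)=\bk$. Objects need not have finite length. We work in the ind-completion $\ind$, where $\ot$ is exact and preserves colimits. Algebras and modules may be ind-objects unless they are said to be in $\cC$.

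We use element notation as in \cite[\S2.1]{ACEOPS}. Variables stand for tensor factors, and a multilinear formula is an equality of morphisms with the symmetry inserted where variables are permuted. For subobjects $Y,Y'$, the symbols $[Y,Y']$ and $YY'$ denote images. The symmetric group is $\Sn_n$.

\subsection{Operadic Lie algebras and Lie algebras}
We recall the definitions of \cite[\S4]{Eti}. Let $\Lie_n$ be the $\Sn_n$-module of multilinear Lie polynomials in $n$ letters. The free operadic Lie algebra on $Y$ is
\[
\FOLie(Y)=\bigoplus_{n\ge1}\FOLie_n(Y),\qquad \FOLie_n(Y)=(\Lie_n\ot Y^{\ot n})_{\Sn_n}.
\]
The natural map $\FOLie(Y)\to\oT(Y)$ has kernel $E(Y)=\bigoplus_nE_n(Y)$ and image $\FLie(Y)$. One has $E_n(Y)=0$ when $n$ is invertible in $\bk$. Comparing universal properties gives $\oU(\FLie(Y))=\oT(Y)$.

\begin{definition}
Let $L$ be an operadic Lie algebra. A morphism $f\colon Y\to L$ is \emph{admissible} if its extension $\widehat f\colon\FOLie(Y)\to L$ kills $E(Y)$. We call $L$ a \emph{Lie algebra} if $\id_L$ is admissible, and \emph{PBW} if $\oS(L)\to\gr\oU(L)$ is an isomorphism.
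\end{definition}

Since $E$ is a functor, admissibility is preserved by precomposition with any morphism and by postcomposition with any homomorphism. In particular, every morphism into a Lie algebra is admissible. The next facts are known; see \cite[\S4]{Eti} and \cite[\S2.2]{ACEOPS}.

\begin{lemma}\label{lem:basic}
Let $L$ be an operadic Lie algebra.
\begin{enumerate}
\item The ideal $\oI(L)$ acts by zero on every $L$-module, so it is central. It contains $\widehat f(E(Y))$ for every $f\colon Y\to L$.
\item Abelian algebras and subalgebras of associative algebras, such as $\FLie(Y)$, are Lie algebras.
\item If $L$ is PBW, so is every subalgebra $L'$ that is a direct summand of the object $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $L$-module is a $\oU(L)$-module, and every homomorphism from $\FOLie(Y)$ to an associative algebra factors through $\oT(Y)$. Together with $E_1=0$ this gives (a) and (b). In (c), the composite $\oS(L')\to\oS(L)\cong\gr\oU(L)$ is a monomorphism, and it factors through the epimorphism $\oS(L')\to\gr\oU(L')$.
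\end{proof}

\subsection{The category $\Ver_{p^2}$}\label{subsec:ver}
This subsection is needed only in Section \ref{sec:ex}. Let $\operatorname{char}\bk=p>0$ and $N=p^2$. Write $L_a$ and $T_a$ for the simple and the indecomposable tilting $\SL_2$-module of highest weight $a$, and put $\bT=\bigoplus_{a=p-1}^{N-2}T_a$. Let $\mathcal I$ be the tensor ideal of those morphisms of tilting modules that factor through a sum of modules $T_b$ with $b\ge N-1$.

We use the following results of \cite{BEO}. The category $\Ver_{p^2}$ of finite-dimensional right $\End(\bT)$-modules is a symmetric tensor category. The rule
\[
\Sigma(M)=\Hom_{\SL_2}(\bT,M)/\mathcal I(\bT,M)
\]
defines a symmetric monoidal functor from tilting modules to $\Ver_{p^2}$. For $n\ge2$, the category $\Ver_{p^2}$ is a tensor subcategory of $\Ver_{p^n}$.

Let $h$ be the forgetful functor from $\Ver_{p^2}$ to vector spaces. It is exact and faithful. Let $\cA$ be the category of finite-dimensional $\SL_2$-modules whose weights are at most $N-1$. Parts (a) and (b) below are a small piece of the description of $\Ver_{p^n}$ in \cite{BEO} and \cite[Theorem 2]{New}. We include proofs, based on standard facts from \cite[Chapters II.11 and II.E]{Jan}.

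\begin{lemma}\label{lem:h}
\begin{enumerate}
\item The functor $\Hom_{\SL_2}(\bT,-)$ is exact on $\cA$, and it kills $L_b$ for $N-p\le b\le N-1$.
\item For tilting $M\in\cA$ we have $h\Sigma(M)=\Hom_{\SL_2}(\bT,M)$.
\item For $Y,Y'\in\Ver_{p^2}$, the space $h(Y\ot Y')$ is, naturally in $Y$ and $Y'$, a direct summand of a finite sum of copies of $h(Y)\ot_\bk h(Y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each summand of $\bT$ is $T_a=T_{p-1+a_0}\ot L_{a_1}^{(1)}$ with $0\le a_0\le p-1$ and $0\le a_1\le p-2$. Over the first Frobenius kernel, $T_{p-1+a_0}$ is the projective cover of $L_{p-1-a_0}$. So for $0\le b_0,b_1\le p-1$ the Hochschild--Serre spectral sequence gives
\[
\Ext^i_{\SL_2}(T_a,L_{b_0+pb_1})=\begin{cases}\Ext^i_{\SL_2}(L_{a_1},L_{b_1})&\text{if }b_0=p-1-a_0,\\0&\text{otherwise.}\end{cases}
\]
This vanishes for $i=1$, as $L_{a_1}$ and $L_{b_1}$ are tilting. It vanishes for $i=0$ when $b_1=p-1$.

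(b) A nonzero morphism in $\mathcal I(\bT,M)$ gives a nonzero composite $\bk\to T\to\bT^*\ot M$, where $T$ is a sum of modules $T_b$ with $b\ge N-1$. Such a $T$ is injective over the product of the second Frobenius kernel and the diagonal torus. The injective hull of $\bk$ over that group then embeds in $T$. Its socle is $\bk$, so it also embeds in $\bT^*\ot M$. But this hull has the weight $2N-2$, while the weights of $\bT^*\ot M$ are at most $2N-3$.

(c) The biexact functor $h(-\ot-)$ comes from an exact functor on the finite category $\Ver_{p^2}\boxtimes\Ver_{p^2}$ \cite[\S1.11]{EGNO}, so it is represented by a projective object. The functor $h\ot_\bk h$ is represented by a projective generator.
\end{proof}

Put $W=\Sigma(L_1)$. The determinant on $L_1=\bk^2$ gives an epimorphism $\varepsilon\colon W\ot W\to\one$, and there is $\omega\colon\one\to W\ot W$ such that
\begin{equation}\label{eq:eps}
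\begin{gathered}
v\ot v'-v'\ot v=\varepsilon(v,v')\,\omega,\qquad \varepsilon(v,v')=-\varepsilon(v',v),\\
\varepsilon(v_1,v_2)v_3+\varepsilon(v_2,v_3)v_1+\varepsilon(v_3,v_1)v_2=0.
\end{gathered}
\end{equation}
Let $\kappa\colon\oS(W)\to\oS(W)\ot W$ be the $\oS(W)$-linear map with $\kappa(1)=\omega$. Finally, put $\mathrm{St}=\Sigma(T_{p-1})\neq0$ and $P=\mathrm{St}\ot\mathrm{St}^*$, and let $y\colon\one\hookrightarrow P$ be the coevaluation.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item $\oS^{N-2}W\ne0$ and $\oS^{N-1}W=0$. The map $\kappa$ is a monomorphism on $\oS^{i}W$ for $i<N-2$.
\item $E_n(W)=0$ for $n<N$.
\item For every $Y\in\Ver_{p^2}$ and every $j<N$, the norm map $\sum_{\sigma\in\Sn_j}\sigma\colon\oS^j(Y\ot P)\to(Y\ot P)^{\ot j}$ is a monomorphism.
\item $H_1\bigl(\Sn_p,(W^{\ot p})^{\ot p}\bigr)=0$, where $\Sn_p$ permutes the $p$ outer factors.
\end{enumerate}
\end{lemma}

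\begin{proof}
For $n<N$, the objects $\oS^nW$, $\oS^{n-1}W\ot W$ and $\FOLie_n(W)$ are cokernels of maps between sums of copies of $W^{\ot n}$, given by elements of $\bk\Sn_n$. By Lemma \ref{lem:h}(a),(b), applying $h$ to them, and to the natural maps between them, is the same as applying $\Hom_{\SL_2}(\bT,-)$ to their analogues for $\bk^2$.

Now $\oS^{N-2}\bk^2$ is a quotient of $T_{N-2}$, and $\oS^{N-1}\bk^2=L_{N-1}$. The analogue of $\kappa$ for $\bk^2$ is injective. This proves (a). For odd $p$ we have $E(\bk^2)=0$. For $p=2$ we have $E_1(\bk^2)=E_3(\bk^2)=0$ and $E_2(\bk^2)=L_2$, which is killed by $\Hom_{\SL_2}(\bT,-)$. This proves (b).

(c) The module $T_{p-1}^{\ot p}$ lies in $\cA$. Its Tate cohomology for the cyclic group $C_p$ is
\[
\widehat H^0(C_p,T_{p-1}^{\ot p})=T_{p-1}^{(1)}=L_{N-p}.
\]
By Lemma \ref{lem:h}(a),(b), we get $\widehat H^0(C_p,h(\mathrm{St}^{\ot p}))=0$. So $h(\mathrm{St}^{\ot p})$ is a free $\bk C_p$-module.

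A Sylow $p$-subgroup of $\Sn_j$ is $C_p^m$, where $m=\lfloor j/p\rfloor$. Over it, $(Y\ot P)^{\ot j}$ has the tensor factor $(\mathrm{St}^{\ot p})^{\ot m}$, with the $i$-th copy of $C_p$ acting on the $i$-th factor. By Lemma \ref{lem:h}(c), $h((Y\ot P)^{\ot j})$ is projective over $C_p^m$, and hence over $\Sn_j$. For a projective module the norm map is injective on coinvariants.

(d) After reordering its factors, $(W^{\ot p})^{\ot p}$ is the $p$-th tensor power of the $\Sn_p$-object $W^{\ot p}$, with the diagonal action. If $p=2$, then $W=\mathrm{St}$, so $h(W^{\ot2})$ is free and Lemma \ref{lem:h}(c) gives the claim.

Let $p$ be odd. Direct sums of trivial and projective $\bk\Sn_p$-modules have no $H_1$, and they are closed under summands and tensor products. The module $(\bk^2)^{\ot p}$ is of this kind, because the stabilizer of a nonconstant basis tensor has order prime to $p$. The category $\cA$ is finite, so the exact functor $\Hom_{\SL_2}(\bT,-)$ is a summand of a multiple of its forgetful functor. Hence $h(W^{\ot p})$ is of this kind as well. We conclude again by Lemma \ref{lem:h}(c).
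\end{proof}

\section{Constructions for graded operadic Lie algebras}\label{sec:constr}

In this section and the next, $\cC$ is an arbitrary symmetric tensor category.

\subsection{A criterion for being a Lie algebra}
We start with a form of Lazard elimination; see \cite[\S0.3]{Reu} for the classical statement. Given ind-objects $A$ and $B$, put $C=\oT(A)\ot B$. Let $\jmath\colon\FOLie(C)\to\FOLie(A\oplus B)$ be the homomorphism with
\[
\jmath(a_1\cdots a_r\ot b)=[a_1,[a_2,\dots,[a_r,b]\dots]].
\]

\begin{lemma}\label{lem:elim}
For $m\ge1$, the part of $E(A\oplus B)$ of degree $m$ in $B$ is contained in $\jmath(E_m(C))$.
\end{lemma}

\begin{proof}
The image of $\jmath$ is a subalgebra that contains $B$ and is stable under $\ad A$. So it is an ideal. Hence $\jmath$ maps $\FOLie_m(C)$ onto the part of $\FOLie(A\oplus B)$ of degree $m$ in $B$. It now suffices to show that the algebra map $\oT(C)\to\oT(A\oplus B)$ defined by the same iterated commutators is a monomorphism.

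Let $\oT(A\oplus B)$ act on $\oT(C)$ as follows. The object $A$ acts by the derivations extending left multiplication on $C=\oT(A)\ot B$, and $b\in B$ acts as left multiplication by $1\ot b$. The commutator of $a\in A$ with left multiplication by $c\in C$ is left multiplication by $ac$. So the image of each $c\in C$ in $\oT(A\oplus B)$ acts as left multiplication by $c$. Acting on the unit of $\oT(C)$ therefore gives a left inverse.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $L=\bigoplus_{\gamma\in\Gamma}L_\gamma$ be an operadic Lie algebra graded by an abelian group. If every inclusion $L_\gamma\to L$ is admissible, then $L$ is a Lie algebra.
\end{proposition}

\begin{proof}
We show by induction on $n$ that $\widehat f(E_n(Y))=0$ for every $\Gamma$-graded $Y$ and every graded morphism $f\colon Y\to L$. Taking $f=\id_L$ then finishes the proof.

Decompose $E_n(Y)$ according to the multiset of the degrees of the $n$ letters. If all letters have the same degree $\gamma$, the component is $E_n(Y_\gamma)$, which is killed by hypothesis. Otherwise choose a degree $\gamma$ that occurs, and put $A=Y_\gamma$ and $B=\bigoplus_{\delta\neq\gamma}Y_\delta$. The component has degree $m$ in $B$ for some $0<m<n$. By Lemma \ref{lem:elim} it lies in $\jmath(E_m(C))$. The object $C$ is $\Gamma$-graded and the restriction of $\widehat f\jmath$ to $C$ is graded, so the inductive hypothesis applies.
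\end{proof}

\subsection{Local operadic Lie algebras}
Let $\X$ be an operadic Lie algebra, let $\V_+$ and $\V_-$ be $\X$-modules, and let $\ttd\colon\V_+\ot\V_-\to\X$ be a map of $\X$-modules. We write $x$, $v$, $f$ for variables in $\X$, $\V_+$, $\V_-$. Actions of $\X$ extend by derivations to free operadic Lie algebras, so we can define
\[
\hg=\bigl(\FOLie(\V_+\oplus\V_-)\rtimes\X\bigr)\big/\bigl([v,f]-\ttd(v,f)\bigr).
\]
Put $\ttN=\FOLie(\V_-)\oplus\X\oplus\FOLie(\V_+)$. It contains the two algebras $\ttp_\pm=\FOLie(\V_\pm)\rtimes\X$. There is a natural map $\iota\colon\ttN\to\hg$, and it is a homomorphism on each of them. The next result is the analogue of Kac's description of the maximal algebra with a given local part \cite{Kac68}. Its proof uses no faithful module of $\X$.

\begin{proposition}\label{prop:local}
The map $\iota\colon\ttN\to\hg$ is an isomorphism.
\end{proposition}

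\begin{proof}
For a Lie monomial $\ell$, the rule
\[
D_+\bigl(v,\ell(f_1,\dots,f_n)\bigr)=\sum_{i=1}^n\ell(f_1,\dots,\ttd(v,f_i),\dots,f_n)
\]
can be evaluated in $\ttp_-$. It is compatible with permutations, so it defines $D_+\colon\V_+\ot\FOLie(\V_-)\to\ttp_-$. This map is $\X$-equivariant and is a derivation in its second variable. In the same way we get $D_-\colon\V_-\ot\FOLie(\V_+)\to\ttp_+$ with $D_-(f,v)=-\ttd(v,f)$. Let $\X$ act on $\ttN$ in the natural way, and set
\[
v\cdot a=\begin{cases}[v,a],&a\in\ttp_+,\\ D_+(v,a),&a\in\FOLie(\V_-),\end{cases}\qquad
f\cdot a=\begin{cases}[f,a],&a\in\ttp_-,\\ D_-(f,a),&a\in\FOLie(\V_+).\end{cases}
\]

\setcounter{claim}{0}
\begin{claim}
These rules make $\ttN$ a $\hg$-module, and $\iota$ is an epimorphism of $\hg$-modules.
\end{claim}

The rules are $\X$-equivariant, so they define an action of $\FOLie(\V_+\oplus\V_-)\rtimes\X$. We must check that
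\[
v\cdot(f\cdot a)-f\cdot(v\cdot a)=\ttd(v,f)\cdot a.
\]
For $a\in\FOLie(\V_-)$ this is the derivation rule for $D_+(v,[f,a])$. For $a\in\FOLie(\V_+)$ it is the derivation rule for $D_-(f,[v,a])$. For $a=x\in\X$ the left side equals
\[
-\ttd(v,xf)-\ttd(xv,f)=-[x,\ttd(v,f)],
\]
as required. The Jacobi identity in $\hg$ shows that $\iota$ commutes with the action of the generators. Its image is then an ideal that contains the generators, so $\iota$ is onto.

Define a product on $\ttN$ by $a*b=\iota(a)\cdot b$. It is $\hg$-equivariant, and so
\begin{equation}\label{eq:leibniz}
a*(b*c)=(a*b)*c+b*(a*c).
\end{equation}
On each of $\ttp_\pm$ it is the given bracket. Indeed, the action of $\ttp_\pm$ on the subobject $\ttp_\pm\subseteq\ttN$ agrees with the adjoint action on generators.

\begin{claim}
The product $*$ is skew-symmetric.
\end{claim}

Put $s(a,b)=a*b+b*a$, and let $R\subseteq\ttN$ be the largest subobject with $s(R,\ttN)=0$. Since $s$ is $\hg$-equivariant, $R$ is a submodule. Since $s$ vanishes on $\ttp_+\ot\ttp_+$ and on $\ttp_-\ot\ttp_-$, we have $\X\subseteq R$ and $s(\V_-,\ttp_-)=0$. Also $s(f,v)=0$ by definition. For $b\in\FOLie_n(\V_+)$, equivariance gives
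\[
s(f,[v,b])=v\cdot s(f,b)-s(\ttd(v,f),b)=v\cdot s(f,b).
\]
By induction on $n$ we get $\V_-\subseteq R$, and symmetrically $\V_+\subseteq R$. The module $\ttN$ is generated by $\V_-$, $\X$ and $\V_+$, so $R=\ttN$.

\smallskip
By Claim 2 and \eqref{eq:leibniz}, $(\ttN,*)$ is an operadic Lie algebra. The defining relations of $\hg$ hold in it, so there is a homomorphism $\pi\colon\hg\to\ttN$ that is the identity on $\V_-$, $\X$ and $\V_+$. Then $\pi\iota$ is the identity on $\ttp_+$ and on $\ttp_-$. So $\iota$ is also a monomorphism.
\end{proof}

\section{Contragredient Lie algebras}\label{sec:contra}

Fix a Lie algebra $\X\in\cC$ and a contragredient datum $(\rho,\ttd)$ over it. Put $\V_+=\V$ and $\V_-=\V^*$. The duality between $\V_+$ and $\V_-$ is not used before \S\ref{subsec:sym}, so Theorems \ref{thm:tilde} and \ref{thm:g} hold for any two $\X$-modules in $\cC$ with an equivariant pairing into $\X$.

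\subsection{The auxiliary algebra}
Following \cite[\S4.2]{APS}, let
\[
\tg=\tg(\rho,\ttd)=\bigl(\FLie(\V_+\oplus\V_-)\rtimes\X\bigr)\big/\bigl([v,f]-\ttd(v,f)\bigr).
\]
It is $\bZ$-graded, with $\X$ in degree $0$ and $\V_\pm$ in degree $\pm1$. Let $\tn_\pm$ be the subalgebra generated by $\V_\pm$.

\begin{theorem}\label{thm:tilde}
\begin{enumerate}
\item The natural map $\FLie(\V_-)\oplus\X\oplus\FLie(\V_+)\to\tg$ is an isomorphism. Thus $\tg_0=\X$ and $\tn_\pm=\bigoplus_{n>0}\tg_{\pm n}\cong\FLie(\V_\pm)$.
\item $\tg$ is a Lie algebra.
\item For $n>0$, let $\ttm_{\pm n}$ be the kernel of the map $\tg_{\pm n}\to(\V_\mp^{\ot n})^*\ot\X$ adjoint to the $n$-fold bracket. Then $\ttm_\pm=\bigoplus_{n>0}\ttm_{\pm n}$ are ideals, and $\ttm=\ttm_-\oplus\ttm_+$ is the largest graded ideal meeting $\X$ trivially.
\end{enumerate}
\end{theorem}

\begin{proof}
By definition, $\tg$ is the quotient of $\hg$ by the image $\mathtt E$ of $E(\V_+\oplus\V_-)$. By Proposition \ref{prop:local}, $\mathtt E'=E(\V_-)\oplus E(\V_+)$ is a graded subobject of $\hg$, and $\mathtt E'\subseteq\mathtt E$. It is central by Lemma \ref{lem:basic}(a). So we have a graded operadic Lie algebra
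\[
\hg/\mathtt E'=\FLie(\V_-)\oplus\X\oplus\FLie(\V_+).
\]
Each homogeneous component lies in one of the three displayed subalgebras, and all three are Lie algebras. By Proposition \ref{prop:crit}, $\hg/\mathtt E'$ is a Lie algebra. In particular $\V_+\oplus\V_-\to\hg/\mathtt E'$ is admissible, which says that $\mathtt E\subseteq\mathtt E'$. This proves (a) and (b).

For (c), put $\ttm_0=0$. Each $\ttm_n$ is an $\X$-submodule. For $n\ge0$, a subobject $Y\subseteq\tg_{n+1}$ lies in $\ttm_{n+1}$ if and only if $[\V_-,Y]\subseteq\ttm_n$. We show that $[\V_+,\ttm_n]\subseteq\ttm_{n+1}$ by induction on $n$. The case $n=0$ is trivial, and for $n>0$
\[
[\V_-,[\V_+,\ttm_n]]\subseteq[\X,\ttm_n]+[\V_+,\ttm_{n-1}]\subseteq\ttm_n.
\]
So $\ttm_+$ is an ideal, and likewise $\ttm_-$. A graded ideal with zero component in degree $0$ is contained in $\ttm$ by the definition of $\ttm$.
\end{proof}

\subsection{The contragredient quotient}
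Put $\ttg=\ttg(\rho,\ttd)=\tg/\ttm$ and $\ttn_\pm=\tn_\pm/\ttm_\pm$. The datum is \emph{reduced} if $\ttm_{\pm1}=0$. For objects of finite length this is the definition of \cite[\S4.3]{APS}. We do not assume it.

To locate $\oI(\ttg)$ we use the Verma modules of \cite[\S4.2]{APS}. Given an $\X$-module $Y\in\ind$, let $\oM(Y)=\oT(\V)\ot Y$. Here $\X$ acts diagonally, $\V$ acts by left multiplication, and $\V^*$ acts by the recursion
\begin{equation}\label{eq:verma}
f\cdot Y=0,\qquad f\cdot(vu)=v(f\cdot u)-\ttd(v,f)\cdot u\quad(u\in\oM(Y)).
\end{equation}
These maps are $\X$-equivariant, by induction on the degree, and the defining relation of $\tg$ holds by construction. So $\oM(Y)$ is a graded $\tg$-module.

\begin{theorem}\label{thm:g}
\begin{enumerate}
\item $\ttg=\ttn_-\oplus\X\oplus\ttn_+$.
\item $\ttg$ is a Lie algebra.
\item $\oI(\tg)=\oI(\ttg)=\oI(\X)$.
\item Suppose that $\X$, $\V_+$ and $\V_-$ are graded by an abelian group $\Gamma$, and that the bracket of $\X$, the two actions and $\ttd$ preserve degrees. Then these gradings extend to $\Gamma$-gradings of $\tg$ and $\ttg$ that are compatible with the $\bZ$-gradings.
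\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{thm:tilde}. By the maximality of $\ttm$, a central graded subobject of $\ttg$ lies in degree $0$.

(b) Let $n\neq0$. The image of $E(\ttg_n)$ in $\ttg$ is central by Lemma \ref{lem:basic}(a). It is graded and lies in the degrees $n,2n,\dots$, so it is zero. Thus $\ttg_n\to\ttg$ is admissible. So is $\ttg_0\to\ttg$, because $\X$ is a Lie algebra. Now apply Proposition \ref{prop:crit}.

(c) Both $\oI(\tg)$ and $\oI(\ttg)$ are central and graded, and they contain $\oI(\X)$. Hence $\oI(\ttg)\subseteq\X$. The algebra $\tn_+=\FLie(\V)$ acts faithfully on $\oM(\one)=\oT(\V)$, and there is a symmetric construction for $\tn_-$. Hence $\oI(\tg)\subseteq\X$ too.

Let $M=\oM(\oU(\X))$. The ideal $\ttm_-$ kills the generating subobject $\oU(\X)$ for degree reasons, so it kills $M$. Therefore $M/\ttm_+M$ is a $\ttg$-module. Its degree zero part is the regular $\X$-module $\oU(\X)$. Both kernels act on it by zero, so both lie in $\oI(\X)$.

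(d) The presentation of $\tg$ is $\Gamma$-homogeneous. By Theorem \ref{thm:tilde}(c), each $\ttm_{\pm n}$ is the kernel of a $\Gamma$-homogeneous map.
\end{proof}

\begin{example}\label{ex:Q}
Let $\V=\bigoplus_{i=1}^r\V_i$ be a sum of submodules with $\ttd(\V_i\ot\V_j^*)=0$ for $i\ne j$. By (d), $\ttg$ is graded by $Q=\bigoplus_i\bZ\alpha_i$, with $\deg\X=0$, $\deg\V_i=\alpha_i$ and $\deg\V_i^*=-\alpha_i$. By (a), its degree zero part is $\X$, and $\ttn_\pm$ is the sum of the components whose degrees are nonzero elements of $\pm\sum_i\bZ_{\ge0}\alpha_i$. For symmetrizable data this is the grading of \cite[\S4.5]{APS}.
\end{example}

\subsection{Invariant forms}\label{subsec:sym}
The datum is \emph{symmetrizable} if $\X$ has a nondegenerate symmetric invariant form $\ttK$ with
\begin{equation}\label{eq:K}
\ttK(x,\ttd(v,f))=\langle xv,f\rangle,
\end{equation}
no nonzero subobject of $\V$ is killed by $\X$, and $\rho$ is an epimorphism. For objects of finite length this is the notion of \cite[\S4.4]{APS}. By \eqref{eq:K}, any decomposition of $\V$ into submodules then satisfies the condition of Example \ref{ex:Q}.

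\begin{theorem}\label{thm:form}
For a symmetrizable datum, $\ttg$ has a unique symmetric invariant form $\ttB$ of $\bZ$-degree zero that extends $\ttK$ and the evaluation pairing of $\V$ with $\V^*$. For every $Q$-grading as in Example \ref{ex:Q}, $\ttB$ vanishes on $\ttg_\alpha\ot\ttg_\beta$ when $\alpha+\beta\neq0$, and it is nondegenerate on $\ttg_\alpha\ot\ttg_{-\alpha}$.
\end{theorem}

\begin{proof}
As in \cite[\S4.5]{APS}, we follow \cite[Theorem 2.2]{Kac90} and first construct the form on $\tg$. A symmetric form $\ttB$ is invariant exactly when $t(a,b,c)=\ttB([a,b],c)$ is invariant under cyclic permutations. We define $\ttB$ on $\tg_n\ot\tg_{-n}$ by induction on $n$, so that $t$ is cyclic on all triples of components with degrees in $[-n,n]$. For $n\le1$ the form is prescribed, and cyclicity follows from \eqref{eq:K} and the invariance of $\ttK$ and of the evaluation.

Let $n\ge2$. Take variables $a,a'$ of positive degrees with sum $n$, and $b,b'$ of negative degrees with sum $-n$. The Jacobi identity and the inductive hypothesis give
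\[
\ttB([[a,a'],b],b')=\ttB([b',a],[a',b])-\ttB([b',a'],[a,b])=\ttB(a,[a',[b,b']]).
\]
Sum this morphism over all choices of the four degrees. The left side factors through the epimorphism onto $\tg_n$ given by $[a,a']$. The right side factors through the epimorphism onto $\tg_{-n}$ given by $[b,b']$. So the morphism descends to $\tg_n\ot\tg_{-n}$, and this defines $\ttB$ there. For $u\in\tg_n$ and $u'\in\tg_{-n}$ we have
\[
\ttB(u,[b,b'])=\ttB([u,b],b'),\qquad \ttB([a,a'],u')=\ttB(a,[a',u']).
\]
With skew-symmetry, these give cyclicity on the triples $(u,b,b')$ and $(a,a',u')$ and their permutations. It remains to treat $(x,u,u')$ with $x\in\X$. For $u=[a,a']$,
\[
t(u,u',x)=\ttB([x,a],[a',u'])-\ttB([x,a'],[a,u'])=\ttB([x,u],u')=t(x,u,u').
\]
Symmetrically, $t(u',u,x)=t(x,u',u)$. This completes the induction.

The radical of $\ttB$ is a graded ideal meeting $\X$ trivially, so it lies in $\ttm$. Conversely, \eqref{eq:K} gives $\X\ttm_1=0$ and $\langle\X\V,\ttm_{-1}\rangle=0$, whence $\ttm_{\pm1}=0$. For $n\ge2$, induction gives
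\[
\ttB(\ttm_n,\tg_{-n})=\ttB(\ttm_n,[\V_-,\tg_{1-n}])=\ttB([\ttm_n,\V_-],\tg_{1-n})=0,
\]
and likewise for $\ttm_{-n}$. So the radical is $\ttm$, and $\ttB$ descends to a nondegenerate form on $\ttg$.

Invariance determines $\ttB$ from its values in degrees $0$ and $\pm1$, which gives uniqueness. The part of $\ttB$ of $Q$-degree zero has the same properties, so it equals $\ttB$.
\end{proof}

\section{Examples}\label{sec:ex}

In \S\S\ref{subsec:hom}--\ref{subsec:notPBW} we work in $\Ver_{p^2}$, with the notation of \S\ref{subsec:ver}. In particular $N=p^2$.

\subsection{Lie words of degree $p^2$}\label{subsec:hom}
Let $G=\Sn_N$ and $M=W^{\ot N}$. For a $\bk G$-module $R$ put $R[W]=(R\ot M)_G$. This functor is right exact. Group homology commutes with $h$, so the usual rules of homology apply to it.

Let $\Ass$ be the span of the multilinear words in letters $t_1,\dots,t_N$, and let $\Aug\subset\Ass$ be the kernel of the map $\Ass\to\bk$ that sends each word to $1$. Then $\Lie_N\subseteq\Aug$, and
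\[
\Ass[W]=M,\qquad \Lie_N[W]=\FOLie_N(W).
\]
Let $\cH$ be the kernel of $\Aug[W]\to M$. Since $\Ass$ is a free module, the connecting map $\partial$ identifies $H_1(G,M)$ with $\cH$.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item The map $\beta\colon\FOLie_N(W)\to\oS^{N-2}W$ with
\[
\beta\bigl([v_1,[v_2,\dots,[v_{N-1},v_N]\dots]]\bigr)=v_1\cdots v_{N-2}\,\varepsilon(v_{N-1},v_N)
\]
is well defined and factors through $\Aug[W]$.
\item $\cH\ne0$.
\item The image of $\FOLie_N(W)$ in $\Aug[W]$ meets $\cH$ trivially.
\end{enumerate}
Consequently $\beta(E_N(W))=0$.
\end{lemma}

\begin{proof}
(a) Let $\bk^N$ be the permutation module with basis $e_1,\dots,e_N$, and let $\Met$ be its sum-zero submodule. Send each word to $e_i$, where $t_i$ is its last letter. This maps $\Aug$ to $\Met$, and it maps $[t_1,[\dots,[t_{N-1},t_N]\dots]]$ to $e_N-e_{N-1}$.

The space $\Met$ is generated by the elements $g_{ij}=e_j-e_i$ for $i\neq j$, subject to $g_{ij}+g_{ji}=0$ and $g_{ij}+g_{jl}+g_{li}=0$. By \eqref{eq:eps}, the rule
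\[
g_{ij}\ot v_1\ot\cdots\ot v_N\longmapsto\varepsilon(v_i,v_j)\prod_{l\neq i,j}v_l
\]
respects these relations. It defines an epimorphism $\Met[W]\to\oS^{N-2}W$. The composite $\Lie_N[W]\to\Aug[W]\to\Met[W]\to\oS^{N-2}W$ is $\beta$.

(b) We have $\bk^N[W]=\oS^{N-1}W\ot W=0$ by Lemma \ref{lem:W}(a). So the connecting map $H_1(G,M)\to\Met[W]$ is onto. Its target maps onto $\oS^{N-2}W\neq0$.

(c) Divide the letters into $p$ blocks of size $p$, and let $G'=\Sn_p\wr\Sn_p$ be the stabilizer of this partition. Its index in $G$ is prime to $p$. Let $\Ass'$ be the vector space whose basis consists of the choices of a linear order on every block. This is a transitive permutation module for $G'$. The stabilizer of a basis element is a copy of $\Sn_p$ that permutes the blocks and preserves their orders. Shapiro's lemma and Lemma \ref{lem:W}(d) give
\[
H_1(G',\Ass'\ot M)=H_1\bigl(\Sn_p,(W^{\ot p})^{\ot p}\bigr)=0.
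\]
Let $\Aug'$ be the kernel of the augmentation $\Ass'\to\bk$. Then the connecting map $\partial'\colon H_1(G',M)\to(\Aug'\ot M)_{G'}$ is a monomorphism.

A word induces an order on each block. This defines a $G'$-map $\delta\colon\Ass\to\Ass'$ that is compatible with the augmentations. It is a component of the $p$-fold coproduct of the free associative algebra, with positive degree in all $p$ tensor factors. Lie elements are primitive, so $\delta(\Lie_N)=0$. Consider
\[
\Theta\colon(\Aug\ot M)_G\xrightarrow{\ \tr\ }(\Aug\ot M)_{G'}\xrightarrow{\ \delta\ }(\Aug'\ot M)_{G'},
\]
where $\tr$ is the transfer. By naturality, $\Theta$ kills the image of $\Lie_N[W]$. The transfer commutes with connecting maps, so $\Theta\circ\partial=\partial'\circ\tr$ on $H_1(G,M)$. This is a monomorphism, because the index of $G'$ is prime to $p$. So $\Theta$ is injective on $\cH$, and (c) follows.

Finally, $E_N(W)$ maps into $\cH$. By (c) its image in $\Aug[W]$ is zero, and by (a) it is killed by $\beta$.
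\end{proof}

\subsection{A Lie algebra with no faithful module}\label{subsec:counter}
Put $A=\oS(W)\ot P$ and $\X=W\oplus A$. Define a skew-symmetric bracket on $\X$ by
\[
[v,v']=\varepsilon(v,v')\,1\ot y,\qquad [v,s\ot q]=vs\ot q,\qquad [A,A]=0,
\]
for $v,v'\in W$, $s\in\oS(W)$ and $q\in P$. The Jacobi identity on $W^{\ot3}$ is the last identity in \eqref{eq:eps}. On $W\ot W\ot A$ it is the commutativity of $\oS(W)$. In the remaining cases every term is zero.

Give $W$ weight $1$ and $\oS^{n-2}W\ot P$ weight $n$. By Lemma \ref{lem:W}(a), $\X$ is a graded object of $\Ver_{p^2}$ with weights $1,\dots,N$. So it is nilpotent and metabelian. It contains the nonzero subobject
\[
Z=\oS^{N-2}W\ot y
\]
of weight $N$. The natural map $\FOLie_N(W)\to\X$ is $\beta\ot y$, and its image is $Z$.

\begin{theorem}\label{thm:counter}
The operadic Lie algebra $\X$ is a Lie algebra, and $0\ne Z\subseteq\oI(\X)$.
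\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:crit} to the weight grading. The components of weight at least $2$ lie in the abelian subalgebra $A$, so their inclusions are admissible. For the inclusion of $W$, the object $E_n(W)$ is zero for $n<N$ by Lemma \ref{lem:W}(b). It is killed for $n=N$ by Lemma \ref{lem:key}, and for $n>N$ because $\X$ has no such weights. So $\X$ is a Lie algebra.

Let $U=\oU(\X)$ and let $J$ be the ideal generated by the image of $A$. It is a Hopf ideal, with $U/J=\oS(W)$ and $J^j=A^jU$. Hence $H=\bigoplus_{j\ge0}H_j$, where $H_j=J^j/J^{j+1}$, is a graded Hopf algebra. It is also graded by weight. Let $\overline A\subseteq H_1$ be the image of $A$. It consists of primitive elements and generates a commutative subalgebra $R=\bigoplus_j\overline A^{\,j}$. We have $H=RH_0$.

\setcounter{claim}{0}
\begin{claim}
Let $Y\subseteq H_j$ be a subobject of primitive elements, with $j\ge1$. Then $Y\subseteq\overline A^{\,j}$. If moreover $Y\subseteq H_jW$, then $Y=0$.
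\end{claim}

We use the standard projection onto coinvariants \cite{Rad}. Let $\pi\colon H\to H_0$ be the projection, $\mathcal S$ the antipode and $\epsilon$ the counit. Put $\Pi(u)=u_{(1)}\,\mathcal S(\pi(u_{(2)}))$. Then $\Pi(ru)=\epsilon(u)r$ for $r\in R$ and $u\in H_0$. So $\Pi$ maps $H_j$ into $\overline A^{\,j}$ and kills $H_jW$. On the other hand, $\Pi$ is the identity on $Y$.

\begin{claim}
Let $A'\subset A$ be the part of weight less than $N$. Then $A'\to H_1$ is a monomorphism.
\end{claim}

This is a version of the Magnus embedding. Let $F$ be the cokernel of the $\oS(W)$-linear map
\[
\oS(W)\longrightarrow(\oS(W)\ot W)\oplus A,\qquad s\longmapsto(\kappa(s),-s\ot y).
\]
Let $\X$ act on $F$ through $U/J=\oS(W)$. Extend the action to $F\oplus\one$ by $v\cdot1=1\ot v\in F$ and $a\cdot1=a\in F$. This is a module, by the first identity in \eqref{eq:eps}. The ideal $J$ maps this module into $F$ and kills $F$, so $J^2$ acts by zero. The kernel of $A\to F$ is $(\ker\kappa)\ot y$, which has weight $N$ by Lemma \ref{lem:W}(a). The claim follows.

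\begin{claim}
For $j\ge2$, the space $H_j$ has no nonzero primitive subobject of weight $N$.
\end{claim}

All weights of $A$ are at least $2$, so we may assume $j\le N/2$. By Claim 1, such a subobject lies in the image of $\oS^j(A')\to H_j$. Compose this map with the component $H_j\to H_1^{\ot j}$ of the iterated coproduct. The result is the norm map $\oS^j(A')\to(A')^{\ot j}$ followed by $(A')^{\ot j}\to H_1^{\ot j}$. The first is a monomorphism by Lemma \ref{lem:W}(c), since $P$ is a tensor factor of $A'$. The second is a monomorphism by Claim 2. As $j\ge2$, the component $H_j\to H_1^{\ot j}$ kills primitive elements. This proves the claim.

\smallskip
Let $\overline Z$ be the image of $Z$ in $U$. It is primitive of weight $N$. It is spanned by Lie words in $W$, so $\overline Z\subseteq W^N$. Since $\oS^{N-1}W=0$, we have $W^{N-1}\subseteq J$, and therefore $\overline Z\subseteq JW$. By Claim 1, $\overline Z\subseteq J^2$. By Claim 3 and induction, $\overline Z\subseteq J^j$ for all $j$. But $J^j$ has no weight $N$ once $2j>N$. Thus $\overline Z=0$.
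\end{proof}

\begin{example}
The direct sum $\X'=\X\oplus\one$, with $\one$ central, is a Lie algebra by Proposition \ref{prop:crit}. Let $\V=\X\oplus\one$ be its adjoint module. Let $\ttd=(\mathrm{pr},\ev)\colon\V\ot\V^*\to\X\oplus\one$, where $\mathrm{pr}$ is the projection onto the summand $\X\ot\one^*$. This is a reduced datum, and $\ttd$ is onto. By Theorem \ref{A}, the subobject $Z\subseteq[\V,\V^*]$ is nonzero in $\tg$ and in $\ttg$. Yet it acts by zero on every module over either algebra.
\end{example}

\subsection{Contragredient Lie algebras over $\one$ that are not PBW}\label{subsec:notPBW}
The next result corrects the assertion in \cite[\S2.4.2]{APS} that free Lie algebras are always PBW. We have not used that assertion.

\begin{proposition}\label{prop:free}
The Lie algebra $\FLie(W)$ is not PBW.
\end{proposition}

\begin{proof}
Let $F_j\subseteq\Ass$ be the span of the products of at most $j$ Lie elements. Then $F_1=\Lie_N$ and $F_{N-1}=\Aug$. By the classical PBW theorem, $F_j/F_{j-1}$ is the multilinear part of the $j$-th symmetric power of the free Lie algebra on $t_1,\dots,t_N$. So $(F_j/F_{j-1})[W]$ is the weight $N$ part of $\oS^j(\FOLie(W))$. For $j\ge2$ this is the weight $N$ part of $\oS^j(\FLie(W))$, by Lemma \ref{lem:W}(b). The images of the $F_j[W]$ in $M$ form the standard filtration of $\oU(\FLie(W))=\oT(W)$ in weight $N$.

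Suppose that $\FLie(W)$ is PBW. Then $(F_j/F_{j-1})[W]\to\gr_j\oT(W)$ is a monomorphism for $j\ge2$. By right exactness, the kernel of $F_j[W]\to M$ is then the image of the kernel of $F_{j-1}[W]\to M$. Descending from $j=N-1$, we find that $\cH$ lies in the image of $\Lie_N[W]$. This contradicts Lemma \ref{lem:key}(b),(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\V=W\oplus W'$, where $W'$ is a second copy of $W$. Let $\X=\one$ act by the endomorphism $\theta$ with $\theta(w)=w'$ and $\theta(w')=0$, and let $\ttd=\ev$. This is a reduced datum. It has an additional grading, with $W$ and $(W')^*$ in degree $0$ and with $W'$, $\X$ and $W^*$ in degree $1$. For this grading, $\FLie(W)$ is the degree zero part of $\tn_+$. By Theorem \ref{thm:g}(d), it is a direct summand of $\tg$, and its image is a direct summand of $\ttg$. By Proposition \ref{prop:free} and Lemma \ref{lem:basic}(c), it remains to show that $\FLie(W)\cap\ttm=0$.

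On $\oM(\one)=\oT(\V)$, the recursion \eqref{eq:verma} gives
\[
f\cdot(v_1\cdots v_n)=-\sum_{i<j}\langle v_i,f\rangle\,v_1\cdots\widehat{v_i}\cdots\theta(v_j)\cdots v_n .
\]
Take $n\ge2$. Apply $f_1\in W^*$ to $w_1\cdots w_n\in W^{\ot n}$, and then apply $f_2,\dots,f_{n-1}\in(W')^*$. After the first step each term has exactly one primed letter. Each later step deletes that letter and primes a letter to its right, so the position of the primed letter never decreases. The final position is $1$, so only one term survives. Identifying $(W')^*$ with $W^*$, we get
\[
f_{n-1}\cdots f_1\cdot(w_1\cdots w_n)=(-1)^{n-1}\langle w_1,f_1\rangle\cdots\langle w_{n-1},f_{n-1}\rangle\,w_n'.
\]
So no nonzero subobject of $W^{\ot n}$ is killed by $(\V^*)^{n-1}$. For $u\in\ttm_n$, however,
\[
f_{n-1}\cdots f_1\cdot(u\cdot1)=[f_{n-1},\dots,[f_1,u]\dots]\cdot1=0,
\]
because $\ttm_1=0$. Hence $\FLie(W)\cap\ttm_n=0$ for all $n\ge1$.
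\end{proof}

\subsection{Faithful modules in $\Ver_p$}
We finish with Iwasawa's theorem in $\Ver_p$. The argument is Jacobson's \cite[Chapter VI, \S3]{Jac}.

\begin{proposition}\label{prop:ado}
Every Lie algebra $L\in\Ver_p$ has a faithful module in $\Ver_p$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_r$ be a basis of $\Hom(\one,L)$, and write $L=\one^{\oplus r}\oplus L'$. Symmetric algebras of nontrivial simple objects have finite length \cite[\S5]{Eti}, so $\oS(L')$ has finite length. By the PBW theorem of \cite{Eti},
\[
\gr\oU(L)=\bk[x_1,\dots,x_r]\ot\oS(L').
\]
Since $\End(L)$ is finite-dimensional, each $\ad x_i$ is annihilated by a monic $p$-polynomial $q_i$ of some degree $d_i>1$. The elements $q_i(x_i)$ are central in $\oU(L)$, and their symbols $x_i^{d_i}$ form a regular sequence. So the quotient of $\oU(L)$ by these elements has associated graded algebra
\[
\bk[x_1,\dots,x_r]/(x_1^{d_1},\dots,x_r^{d_r})\ot\oS(L').
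\]
This quotient has finite length and contains $L$. It is therefore a faithful module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Condition (a) implies (b) by \cite{Eti}, and it implies (d) by Proposition \ref{prop:ado}. Clearly (b) implies (c). A simple subobject of $\oI(L)$ acts by zero on all modules, so (d) implies (c). For $n\ge2$, the embedding $\Ver_{p^2}\subseteq\Ver_{p^n}$ is an exact symmetric tensor functor, so it commutes with $E$ and $\oU$. Theorem \ref{thm:counter} then shows that (c) fails.
\end{proof}

\begin{remark}
The algebra of Theorem \ref{thm:counter} satisfies the $p$-Jacobi identity of \cite{Eti}, being a Lie algebra. So that identity does not imply PBW, which settles a second question from \cite[\S1]{Eti}. We do not know whether it always implies the full Lie axiom. We also leave open whether PBW holds in the even subcategories $\Ver_{p^n}^+$ for odd $p$ and $n\ge2$.
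\end{remark}

\end{document}
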